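\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\title{What It Costs to Make an Approximation Algorithm Private\\[.1in]
\large Optimal Black-Box Transformations for Functions with Low Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocki, Grigorescu, Mukherjee and Zhou showed that a tunable approximation algorithm for a function of low sensitivity can be made differentially private in a black-box manner. They asked whether the overhead of their transformation is necessary. We determine the optimal overhead up to constant factors, both in expectation and in the worst case.

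Let $R(\theta)$ be the time, space or query cost of running the algorithm with $\theta$ times the target error and success probability $2/3$. Suppose that $R$ grows polynomially in $1/\theta$. To reach the target error with probability $1-e^{-\gamma}$ under pure $\eps$-differential privacy, the optimal expected and worst-case costs are respectively
\[
\Theta\Big((\gamma+\log N)R(1)+\int_\eps^1R(\theta)\,d\theta\Big)
\quad\text{and}\quad
\Theta\Big(R(1)\log N+R(\eps/\gamma)+\gamma\int_{1/\gamma}^1R(\theta)\,d\theta\Big),
\]
where $N$ is the size of the range in units of the target error. For $R(\theta)\propto\theta^{-2}$ and $\log N=O(\gamma)$, the overhead falls from $\gamma^3/\eps^2$ to $\gamma+1/\eps$ in expectation and to $\gamma^2/\eps^2$ in the worst case. In particular, for constant $\eps$, privacy costs no more in expectation than the non-private median trick. Our transformations are non-adaptive, so they apply to one-pass streams. Our lower bounds hold even for adaptive transformations that run the algorithm on other datasets.
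\end{abstract}

\section{Introduction}
Many statistics of large datasets can only be computed approximately, because the exact answer takes too much time or memory. When the data is sensitive, we also want the released value to be differentially private (DP)~\cite{DMNS06}. If the statistic $f$ has small global sensitivity, then a little Laplace noise added to its exact value suffices. This fails for an approximation algorithm. Its answers on neighboring datasets may differ by the full approximation error, and with some probability they are arbitrary.

Blocki, Grigorescu, Mukherjee and Zhou~\cite{BGMZ23} gave a general solution for \emph{tunable} algorithms, whose error can be reduced at a price. They run the algorithm at a much finer precision than the target, amplify its success probability, and add noise. For a result that holds with probability $1-1/\mathrm{poly}(n)$, this takes $\Theta(\log n)$ runs, each with $\Theta(\eps/\log n)$ times the target error. T\v{e}tek~\cite{Tet24} showed that one such run is enough if the error of the algorithm is assumed to be subexponential. The following question, raised at the end of~\cite{BGMZ23}, remained.
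\begin{center}
\emph{How much overhead does a black-box private transformation really need?}
\end{center}
We answer it with matching upper and lower bounds. It turns out that fine precision is necessary, but only with small probability.

\subsection{Our Contributions}
Let $f:\calD\to[0,M]$ have global sensitivity at most $\Delta$.

\begin{definition}[\cite{BGMZ23}]
An algorithm is an \emph{$(\alpha,\kappa,\beta)$-approximation} of $f$ if, on every $D\in\calD$, its output is within $\alpha f(D)+\kappa$ of $f(D)$ with probability at least $1-\beta$. It is \emph{tunable} if it takes the accuracy parameters as input.
\end{definition}

Throughout, we fix targets $\alpha\in[0,1/2]$, $\kappa>0$, $\beta\in(0,1/10]$ and $\eps\in(0,1]$, and we put
\[
\gamma=\ln\frac1\beta,\qquad \phi(v)=\int_0^v\frac{dz}{\alpha z+\kappa},\qquad N=2+\phi(M).
\]
Thus $N\le 2+M/\kappa$, and also $N\le2+\alpha^{-1}\ln(1+M/\kappa)$ if $\alpha>0$.

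A \emph{call at scale} $\theta\in(0,1]$ runs the tunable algorithm $\calA$, with fresh coins, as a $(\theta\alpha,\theta\kappa,1/3)$-approximation. It costs $R(\theta)>0$ in time, space or queries, where $R$ is nonincreasing. The cost of a transformation is the total cost of its calls. We process the numerical answers in exact real arithmetic and do not charge for this. We say that $R$ is \emph{doubling} if $R(\theta/2)\le2^pR(\theta)$ for a constant $p$. It \emph{grows polynomially} if in addition $R(\theta/2)\ge2^{p'}R(\theta)$ for a constant $p'>0$. Hidden constants depend only on $p$ and $p'$.

\paragraph{General framework.} Our main result is the following.

\begin{theorem}[Expected cost]\label{thm:exp}
There is an absolute constant $C$ such that, if $\kappa\ge C\Delta\gamma/\eps$, then every tunable approximation $\calA$ of $f$ can be turned into an algorithm $\calA'$ with the following properties.
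\begin{enumerate}
\item (Privacy) $\calA'$ is $\eps$-differentially private.
\item (Accuracy) $\calA'$ is an $(\alpha,\kappa,\beta)$-approximation of $f$.
\item (Resource) $\calA'$ calls $\calA$ only on its own input, and it draws the list of scales before it sees the data. Every scale is $\Omega(\eps/\gamma)$, and some scale is below $\theta$ with probability only $O(\theta)$. If $R$ is doubling, the expected cost is
\begin{equation}\label{eq:exp}
O\Big(R(1)\log\frac N\beta+\int_\eps^1R(\theta)\,d\theta\Big).
\end{equation}
\end{enumerate}
If $f$ is unbounded, then for every $\delta\in(0,1)$ the same holds with $(\eps,\delta)$-privacy and with $1/\delta$ in place of $N$.
\end{theorem}

By group privacy, $\kappa=\Omega(\Delta\gamma/\eps)$ is necessary even for counting queries, so the accuracy is optimal. As usual, the privacy guarantee is about the output. The list of scales belongs to the secret coins of $\calA'$, and a costly run must not be aborted. When that is unacceptable, a fixed list can be used.

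\begin{theorem}[Worst-case cost]\label{thm:worst}
Under the hypotheses of Theorem~\ref{thm:exp}, there is an algorithm $\calA'$ with the same privacy and accuracy that makes a fixed list of calls on its own input. If $R$ grows polynomially, its cost is
\begin{equation}\label{eq:worst}
O\Big(R(1)\log N+R(\eps/\gamma)+\gamma\int_{1/\gamma}^1R(\theta)\,d\theta\Big).
\end{equation}
For unbounded $f$, the same holds with $(\eps,\delta)$-privacy and with $1/\delta$ in place of $N$.
\end{theorem}

Table~\ref{tab:main} compares these bounds with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
 & $0<p<1$ & $p=1$ & $p>1$\\\hline
Non-private median trick & $\gamma$ & $\gamma$ & $\gamma$\\\hline
\cite{BGMZ23} & $\gamma^{1+p}/\eps^p$ & $\gamma^2/\eps$ & $\gamma^{1+p}/\eps^p$\\\hline
\cite{Tet24}, assuming subexponential error & $(\gamma/\eps)^p$ & $\gamma/\eps$ & $(\gamma/\eps)^p$\\\hline
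This work, worst case (optimal) & $\gamma+(\gamma/\eps)^p$ & $\gamma/\eps+\gamma\log\gamma$ & $(\gamma/\eps)^p$\\\hline
This work, expected (optimal) & $\gamma$ & $\gamma+\log(1/\eps)$ & $\gamma+\eps^{1-p}$\\\hline
\end{tabular}
\caption{Cost divided by $R(1)$, up to constants, for $R(\theta)=R(1)\theta^{-p}$ and $\log N=O(\gamma)$. The second row takes $\log(1/\delta)=\Theta(\gamma)$, as in the applications of~\cite{BGMZ23}. The third row needs a stronger black box than the others.}
\label{tab:main}
\end{table}

\paragraph{Lower bounds.}
Let the datasets be $\{0,1\}^n$, with neighbors differing in one bit. A \emph{black-box transformation} is given a dataset and all the parameters above. It may adaptively make calls at any scales in $(0,1]$ and on \emph{any} datasets. It must be an $\eps$-DP $(\alpha,\kappa,\beta)$-approximation for every $f:\{0,1\}^n\to[0,M]$ of sensitivity at most $\Delta$ and every tunable approximation $\calA$ of $f$. Its expected and worst-case costs are maximized over $f$, $\calA$ and the dataset.

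\begin{theorem}[Optimality]\label{thm:lower}
Let $N\ge12$ and $\Delta>0$, and let $R$ be doubling. For all sufficiently large $n$, every black-box transformation has expected cost $\Omega(\cdot)$ of the expression in~\eqref{eq:exp}, and worst-case cost $\Omega(\cdot)$ of the expression in~\eqref{eq:worst}.
\end{theorem}

In particular, pure privacy is impossible at bounded cost without a bound on the range. The same method shows that tunability cannot be dropped.

\begin{theorem}[Tunability is necessary]\label{thm:tune}
Let $\alpha=0$ and $M=10\kappa$, let $\theta\le 1$ be a power of two, and let $k\le\min\{n,\gamma\theta/(20\eps)\}$ be a positive odd integer. A black-box transformation that never makes a call at a scale below $\theta$ makes, on some instance, at least
$\frac{\beta\theta}{40}\big(\frac{n}{40\kappa/\Delta+4k}\big)^{k/2}$
calls in expectation.
\end{theorem}

For constant $\theta$ and $\eps$, $\beta=1/n$ and $\kappa/\Delta\le\sqrt n$, this is $n^{\Omega(\log n)}$ calls.

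\subsection{Our Techniques}
After the change of variable $\phi$, the task is to release a real number $g$ up to constant error, given estimates of $g$ at any desired precision.

\paragraph{Warm-up: when $\calA$ never fails.}
Let $a_j$ be an estimate of precision $2^{-j}$, and let $\tau$ be a Lipschitz noise density. For privacy we would like to sample from $\tau(y-a_L)$, where $2^{-L}\approx\eps$. Write this as
\[
\tau(y-a_0)+\sum_{j=1}^L\big(\tau(y-a_j)-\tau(y-a_{j-1})\big).
\]
The $j$th difference has size $O(2^{-j})$. We evaluate it only with probability $2^{-j}$ and then multiply it by $2^j$. This gives a bounded random function with the correct mean. If that function is always a probability density, then a sample from it has exactly the desired law, at expected cost $\sum_j2^{-j}R(2^{-j})$.

\paragraph{When $\calA$ is randomized.}
Amplifying every level would lose logarithmic factors, so we cancel the failures exactly instead. The middle quantiles of the output distribution of $\calA$ are always accurate. With $O(1)$ expected calls we produce an estimate together with a bounded weight, possibly negative, such that the weighted law of the estimate is supported on those quantiles.

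\paragraph{Nonnegativity and high probability.}
We use a mixture of nested trapezoids with geometrically decreasing weights. The signed correction for each trapezoid is added to the next one, which is wider and so keeps the sum nonnegative. The mixture is flat in the middle and steep in the tails. Only the rarely used outer trapezoids need extra precision.

\paragraph{Lower bounds.}
We splice two black boxes together along a hidden coordinate, so that two neighboring datasets see different ones and further calls cannot reveal this. Privacy then forces the transformation to behave alike on any two valid black boxes. We compare honest boxes with boxes that imitate a nearby value.

\subsection{Related Work}
The closest results are those of~\cite{BGMZ23} and~\cite{Tet24} described above. T\v{e}tek also obtains cost $O(R(\eps))$ for algorithms with bounded mean error, with constant success probability. The exponential-moment argument in Section~\ref{sec:worst} is his; we add a way to obtain the moment bound from an arbitrary black box. Gogate, Tomashevsky and Zhou~\cite{GTZ26} give a black-box transformation for continual release of monotone statistics, which we do not consider.

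Several of our tools come from elsewhere. Randomized telescoping is due to McLeish~\cite{McL11} and to Rhee and Glynn~\cite{RG15}. Bounded unbiased estimation of a function of a coin's bias is the subject of Bernoulli factories~\cite{KO94,NP05,KKLS25}. Lemma~\ref{lem:factory} is a result of this known type, which we prove using the Poisson estimator (see~\cite{BPRF06}). Mixing in a uniform output to get pure privacy is folklore and is used in~\cite{BGMZ23}. For \emph{replicable} estimation, Hopkins, Impagliazzo, Kane, Liu and Ye~\cite{HIKLY24} found a similar gap between linear expected overhead and quadratic worst-case overhead; see also~\cite{AACNS25}. Their algorithm stops adaptively, and replicability does not require the pointwise likelihood ratio bounds that we need.

Hiding a small set of coordinates from an oracle algorithm is the method behind the lower bounds of Linder, Raskhodnikova, Smith and Steinke~\cite{LRSS25} and of Steinke and Steinke~\cite{SS26}. Those bounds concern wrappers that must be private for every black box, and Brown, Linder, Majid and Singhal~\cite{BLMS26} extend them to monotone ones. Our transformations need to be private only for correct approximation algorithms. We also use the packing argument of Hardt and Talwar~\cite{HT10}.

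\section{Preliminaries}
An algorithm $\calA'$ is $(\eps,\delta)$-DP if $\Pr[\calA'(D)\in E]\le e^\eps\Pr[\calA'(D')\in E]+\delta$ for all neighbors $D,D'$ and all events $E$. It is $\eps$-DP if this holds with $\delta=0$. For a function $\tau$ and a measure $\nu$, we write $(\tau*\nu)(y)=\int\tau(y-z)\,d\nu(z)$.

The map $\phi$ turns our mixed error into additive error.

\begin{fact}\label{fact:phi}
Let $v,v'\ge0$, $\lambda\in[0,1]$ and $t(v)=\alpha v+\kappa$.
\begin{enumerate}
\item[(i)] If $|v'-v|\le\lambda t(v)$, then $|\phi(v')-\phi(v)|\le2\lambda$.
\item[(ii)] If $|\phi(v')-\phi(v)|\le\lambda$, then $|v'-v|\le2\lambda t(v)$.
\end{enumerate}
\end{fact}
\begin{proof}
We have $\phi'=1/t$ and $(\ln t)'=\alpha\phi'$. Between $v$ and $v'$, we therefore have $t\ge t(v)/2$ in case (i), and $t\le e^{1/2}t(v)\le2t(v)$ in case (ii).
\end{proof}

Put $g=32\phi(f(D))$. A \emph{probe at scale} $\theta\in(0,1]$ makes a call at scale $\theta/128$, clips the answer to $[0,M]$, applies $32\phi$, and adds uniform noise from $[-\theta/2,\theta/2]$. By Fact~\ref{fact:phi}(i), probes have these properties:
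\begin{center}
a probe has no atoms, lies in $[-1,32N]$, and is within $\theta$ of $g$ with probability at least $2/3$.
\end{center}
The values $g,g'$ of neighboring datasets satisfy $|g-g'|\le32\Delta/\kappa\le32\eps/(C\gamma)$.

It suffices to output privately a number $Y$ with $\Pr[|Y-g|>16]\le\beta$. We then clip $Y/32$ to $[0,\phi(M)]$ and apply $\phi^{-1}$. By Fact~\ref{fact:phi}(ii), the result is an $(\alpha,\kappa,\beta)$-approximation.

\section{General Transformation for Approximation Algorithms}
We first construct the samplers that cancel failures, and then prove Theorems~\ref{thm:exp} and~\ref{thm:worst}.

\subsection{Cancelling the Failure Probability}
Call $H:[0,1]\to\mathbb R$ \emph{admissible} if it is smooth and $H,H',\dots,H^{(4)}$ vanish at $0$ and $1$. Put $\|H\|=\max_{0\le l\le4}\sup|H^{(l)}|$.

\begin{lemma}\label{lem:factory}
Let $H$ be admissible. Given a coin of unknown bias $u$, one can compute $W$ with $\E W=H(u)$ and $|W|\le7\|H\|$. The number of flips is drawn in advance and has expectation $O(1)$.
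\end{lemma}
\begin{proof}
The periodic extension of $H$ is $C^4$. Hence $H(u)=\sum_{m\in\mathbb Z}\hat H_me^{2\pi\mathrm imu}$ with $|\hat H_m|\le\|H\|\max(1,|m|)^{-4}$. Draw $m$ with probability $\pi_m\propto\max(1,|m|)^{-4}$. The normalizing sum is less than $4$, so $|\hat H_m|/\pi_m\le4\|H\|$.

Put $t=2\pi m$ and $\mu=\sqrt{t^4+t^2}\le t^2+1/2$. Draw $K\sim\mathrm{Poisson}(\mu)$, flip coins $X_1,\dots,X_K\in\{0,1\}$, and output
\[
W=\mathrm{Re}\Big[\frac{\hat H_m}{\pi_m}\,e^{\mu-t^2}\prod_{l=1}^K\frac{t^2+\mathrm itX_l}{\mu}\Big].
\]
For $m=0$ the product is empty. Every factor in the product has modulus at most $1$, so $|W|\le4e^{1/2}\|H\|\le7\|H\|$. Given $m$, the product has expectation $e^{t^2+\mathrm itu-\mu}$, so $\E W=H(u)$. Finally, $\E K\le\sum_m\pi_m(4\pi^2m^2+1/2)=O(1)$.
\end{proof}

\begin{lemma}\label{lem:samplers}
There is an absolute constant $C_0\ge1$ with the following property. For every $\eta\in(0,1/2]$, every scale $\theta$ and every dataset, there is a probability measure $\nu_\theta$ on $[g-\theta,g+\theta]$ that can be accessed by three samplers. The identities below hold for all bounded measurable $\psi$.
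\begin{enumerate}
\item $\mathsf{Signed}(\theta)$ uses $O(1)$ probes in expectation. It returns $(Z,W)$ with $|W|\le C_0$ and $\E[W\psi(Z)]=\int\psi\,d\nu_\theta$.
\item $\mathsf{Plain}(\theta)$ uses $O(\log(1/\eta))$ probes and returns a number $a$. $\mathsf{Remainder}(\theta)$ uses $O(1)$ probes in expectation and returns $(a',V)$ with $|V|\le\eta$. Together they satisfy
\begin{equation}\label{eq:rem}
\E[\psi(a)]+\E[V\psi(a')]=\int\psi\,d\nu_\theta .
\end{equation}
\end{enumerate}
All probes have scale $\theta$, their number is drawn in advance, and $Z,a,a'$ are values of probes.
\end{lemma}
\begin{proof}
Let $Z$ be a probe at scale $\theta$, and let $F$ be its distribution function. Then $F(Z)$ is uniform on $[0,1]$, and $F(Z)\in(1/3,2/3)$ implies $|Z-g|\le\theta$. For a function $H$ on $[0,1]$, define a signed measure $\mu_H$ by $\int\psi\,d\mu_H=\E[H(F(Z))\psi(Z)]$. Given $Z$, testing whether a fresh probe is at most $Z$ flips a coin of bias $F(Z)$. So for admissible $H$, Lemma~\ref{lem:factory} gives a weight $W$ with
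\begin{equation}\label{eq:weight}
|W|\le7\|H\|\qquad\text{and}\qquad\E[W\psi(Z)]=\int\psi\,d\mu_H .
\end{equation}

Fix a smooth probability density $w$ supported in $[0.45,0.55]$. Fix a smooth $\chi:[0,1]\to[0,1]$ that is supported in $(1/3,2/3)$ and equals $1$ on $[0.4,0.6]$. Let $k$ exceed a large absolute constant, so that $z_k=\frac1{k+1}\sum_{r=0}^kw(r/k)\ge1/2$. The sampler $\mathsf{Plain}$ takes $k+1$ probes, draws $r\in\{0,\dots,k\}$ with probability proportional to $w(r/k)$, and returns the $(r+1)$st smallest probe. Its law is $\mu_b$, where
\[
b(u)=\frac1{z_k}\sum_{r=0}^kw(r/k)\binom kru^r(1-u)^{k-r}.
\]
For $0\le l\le4$, the derivative formula for Bernstein polynomials gives
\[
b^{(l)}(u)=\frac{k!}{z_k(k-l)!}\,\E\big[(\nabla^lw)(X/k)\big],\qquad X\sim\mathrm{Bin}(k-l,u),
\]
where $\nabla$ is the forward difference with step $1/k$. The function $\nabla^lw$ is $O(k^{-l})$ and vanishes outside $[0.45-4/k,0.55]$. Hence $b$ is admissible and $\|b\|=O(1)$. By Hoeffding's inequality, also $|b^{(l)}(u)|=O(e^{-ck})$ for $u\notin[0.4,0.6]$, with an absolute constant $c>0$.

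Put $\sigma=\big(\int_0^1(1-\chi)b\big)\,w-(1-\chi)b$. Then $\sigma$ is admissible and $\|\sigma\|=O(e^{-ck})$. Choose $k=O(\log(1/\eta))$ so that $7\|\sigma\|\le\eta$. The function
\[
H=b+\sigma=\chi b+\Big(\int_0^1(1-\chi)b\Big)w
\]
is a probability density supported in $(1/3,2/3)$, with $\|H\|=O(1)$. So $\nu_\theta:=\mu_H=\mu_b+\mu_\sigma$ is a probability measure on $[g-\theta,g+\theta]$. We obtain $\mathsf{Signed}$ and $\mathsf{Remainder}$ by applying~\eqref{eq:weight} to $H$ and to $\sigma$.
\end{proof}

\subsection{Achieving Optimal Expected Cost}
Let $B=12C_0^2$, $C=32B$, $L=\lceil\log_2(1/\eps)\rceil$ and $q=\beta/2$. For $i\ge0$ define
\[
\omega_i=\max\{(i+1)^{-2},1/\gamma\},\qquad\theta_i=\omega_i/B,\qquad r_0=1,\qquad r_{i+1}=r_i+2\omega_i .
\]
Since $\gamma>2$, we have $r_i\le5+2i/\gamma\le5+i$. Let $I$ be the least positive integer for which the interval $\calY=[-1-r_I,32N+r_I]$ satisfies $2^{-I}|\calY|\le\beta/2$. Then $I=O(\log(N/\beta))$.

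For $i<I$, let $\tau_i$ be the trapezoid that equals $1$ on $[-r_i,r_i]$ and falls linearly to $0$ at $\pm(r_i+\omega_i)$. It is $(1/\omega_i)$-Lipschitz. Let $\tau_I\equiv1$. All densities below are densities on $\calY$. For $a\in[-1,32N]$, the integral of $2^{-i}\tau_i(\cdot-a)$ over $\calY$ is
\[
m_i=2^{-i}(2r_i+\omega_i)\le2^{-i}(11+2i)\quad(i<I),\qquad m_I=2^{-I}|\calY|\le\beta/2 .
\]
Put $m=\sum_{i\le I}m_i\ge m_0=3$ and $u_0=1/|\calY|$. We use the samplers with $\eta=qu_0$, so $\log(1/\eta)=O(\log(N/\beta))$.

For $0\le i<I$ and a point $a$, the random \emph{correction} $\Gamma_i(\cdot;a)$ is generated as follows. Pick $j\in\{1,\dots,L\}$ with probability $2^{-j}$; with the remaining probability, let the correction be $0$. Independently draw $(Z,W)\gets\mathsf{Signed}(2^{-j}\theta_i)$ and $(Z',W')\gets\mathsf{Signed}(2^{1-j}\theta_i)$. If
\begin{equation}\label{eq:gate}
|Z-Z'|\le3\cdot2^{-j}\theta_i\qquad\text{and}\qquad|Z-a|\le2\theta_i,
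\end{equation}
put $\Gamma_i(y;a)=2^jWW'\big(\tau_i(y-Z)-\tau_i(y-Z')\big)$. Otherwise let the correction be $0$. We also put $\Gamma_{-1}=0$.

\begin{algorithm}[ht]
\caption{$\eps$-DP transformation with optimal expected cost}\label{alg:exp}
\begin{algorithmic}[1]
\State Pick $i\in\{0,\dots,I\}$ with probability $m_i/m$. Flip a coin that shows heads with probability $q$.
\State On tails, draw $a\gets\mathsf{Plain}(\theta_i)$. On heads, draw $(a,V)\gets\mathsf{Remainder}(\theta_i)$.
\State Using fresh probes, form $h(y)=2^{-i}\big(\tau_i(y-a)+2\Gamma_{i-1}(y;a)\big)/m_i$.
\State On tails, \Return $Y$ drawn from the density $h$.
\State On heads, \Return $Y$ drawn from the density $u_0+\frac{1-q}qV\,(h-u_0)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We use Algorithm~\ref{alg:exp}. Neighbors satisfy $|g-g'|\le\eps/(B\gamma)$ by the choice of $C$. The three guarantees are Lemmas~\ref{lem:priv}, \ref{lem:acc} and~\ref{lem:cost} below. Unbounded $f$ is treated in Lemma~\ref{lem:unb}.
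\end{proof}

\begin{lemma}\label{lem:corr}
The function $\Gamma_i(\cdot;a)$ always has integral $0$, is at most $1/2$ in absolute value, and vanishes when $|y-a|>r_{i+1}$. If $|a-g|\le\theta_i$, then
\[
\E\,\Gamma_i(\cdot;a)=\tau_i*\nu_{2^{-L}\theta_i}-\tau_i*\nu_{\theta_i}.
\]
\end{lemma}
\begin{proof}
Translates of $\tau_i$ have equal integrals. By~\eqref{eq:gate} and the Lipschitz bound, $|\Gamma_i|\le3C_0^2\theta_i/\omega_i=1/4$. Under~\eqref{eq:gate}, both $Z$ and $Z'$ are within $3.5\,\theta_i\le\omega_i$ of $a$, which gives the claim about the support.

Now fix $j$. By independence and Lemma~\ref{lem:samplers}, the expectation of $WW'\psi(Z,Z')$ is the integral of $\psi$ against $\nu_{2^{-j}\theta_i}\otimes\nu_{2^{1-j}\theta_i}$. If $|a-g|\le\theta_i$, then~\eqref{eq:gate} holds everywhere on the support of this measure. Level $j$ therefore contributes $\tau_i*\nu_{2^{-j}\theta_i}-\tau_i*\nu_{2^{1-j}\theta_i}$ to the expectation, and the sum over $j$ telescopes.
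\end{proof}

Define $G_i=\tau_i*\nu_{2^{-L}\theta_i}$ for $i<I$, $G_I=\tau_I*\nu_{\theta_I}\equiv1$, and $G=\sum_{i\le I}2^{-i}G_i$.

\begin{lemma}\label{lem:law}
Algorithm~\ref{alg:exp} is well defined, and $Y$ has density $(1-q)G/m+qu_0$.
\end{lemma}
\begin{proof}
On the support of $\Gamma_{i-1}(\cdot;a)$ we have $\tau_i(\cdot-a)=1\ge2|\Gamma_{i-1}|$. Hence $h$ is a probability density on $\calY$, and $h\le2\cdot2^{-i}/m_i\le1$. It follows that $|h-u_0|\le1$. Since $|V|\le qu_0$, the function in the last line of the algorithm is also a probability density.

Fix $i$, and let $\bar h_i(y,a)$ be the expectation of $h(y)$ given $a$. Taking $\psi=1$ in~\eqref{eq:rem} shows that $\E V=0$. Write $a$ and $a'$ for the points drawn on tails and on heads. By~\eqref{eq:rem}, the density of $Y$ given $i$ is
\[
(1-q)\,\E[\bar h_i(y,a)]+qu_0+(1-q)\,\E[V\bar h_i(y,a')]=(1-q)\int\bar h_i(y,z)\,d\nu_{\theta_i}(z)+qu_0 .
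\]
For $i\ge1$, the measure $\nu_{\theta_i}$ is supported within $\theta_i\le\theta_{i-1}$ of $g$, so Lemma~\ref{lem:corr} applies. It gives
\[
\sum_{i\le I}m_i\int\bar h_i(\cdot,z)\,d\nu_{\theta_i}(z)=\sum_{i\le I}2^{-i}\,\tau_i*\nu_{\theta_i}+\sum_{i<I}2^{-i}\big(G_i-\tau_i*\nu_{\theta_i}\big)=G .\qedhere
\]
\end{proof}

\begin{lemma}[Privacy]\label{lem:priv}
Consider any two families of probes, for values $g$ and $g'$ with $|g-g'|\le\eps/(B\gamma)$. The two output densities of Algorithm~\ref{alg:exp} are within a factor $e^{\eps/2}$ of each other.
\end{lemma}
\begin{proof}
We use primes for the second family. Fix $i<I$, and note that $|g-g'|\le\eps\theta_i$. We claim that
\begin{equation}\label{eq:step}
G_i\le G_i'+\frac{3\eps}B\,G_{i+1}' .
\end{equation}
The measures defining $G_i$ and $G_i'$ are supported within $\eps\theta_i$ of $g$ and $g'$. Any two points of these supports are within $3\eps\theta_i$ of each other, so $|G_i-G_i'|\le3\eps\theta_i/\omega_i=3\eps/B$ everywhere.

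If $G_i(y)=0$, then~\eqref{eq:step} is trivial. Otherwise $|y-g'|\le r_i+\omega_i+2\theta_i$. The measure defining $G'_{i+1}$ is supported within $\theta_i$ of $g'$, and hence within $r_i+\omega_i+3\theta_i\le r_{i+1}$ of $y$. So $G'_{i+1}(y)=1$, which proves~\eqref{eq:step}.

We sum~\eqref{eq:step} with weights $2^{-i}$ and use $G_I=G_I'$. This gives $G\le(1+6\eps/B)G'\le e^{\eps/2}G'$. The numbers $q,m,u_0$ do not depend on the data, so Lemma~\ref{lem:law} and symmetry finish the proof.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:acc}
$\Pr[|Y-g|>16]\le\beta$.
\end{lemma}
\begin{proof}
Let $i_0=\lceil5\gamma\rceil\ge12$. For $i<\min(i_0,I)$, the function $G_i$ is supported within $r_{i+1}\le5+2(5\gamma+1)/\gamma\le16$ of $g$. In $G/m$, the terms with $i_0\le i<I$ have total mass at most
\[
\frac13\sum_{i\ge i_0}2^{-i}(11+2i)=\frac{26+4i_0}3\,2^{-i_0}\le2^{-i_0/2}\le\frac\beta4 .
\]
The term $i=I$ has mass at most $\beta/6$, and $q=\beta/2$. These three contributions sum to less than $\beta$.
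\end{proof}

\begin{lemma}[Resource]\label{lem:cost}
Algorithm~\ref{alg:exp} satisfies item 3 of Theorem~\ref{thm:exp}.
\end{lemma}
\begin{proof}
The indices $i$ and $j$, the coin, and the numbers of probes are all drawn independently of the data. For every fixed $p$,
\[
\E[\theta_i^{-p}]\le\sum_{i\ge0}2^{-i}(11+2i)\big(B(i+1)^2\big)^p+e^{-\gamma}(B\gamma)^p=O(1).
\]
Every probe has scale at least $2^{-j}\theta_i\ge\eps/(2B\gamma)$, where we take $j=0$ if no level is picked. Since $\Pr[2^{-j}<x\mid i]\le2x$, some probe has scale below $\theta$ with probability at most $2\theta\,\E[\theta_i^{-1}]=O(\theta)$.

If $R$ is doubling, a probe at scale at least $2^{-j}\theta_i$ costs $O(\theta_i^{-p}R(2^{-j}))$. The expected cost is therefore
\[
O\Big(R(1)\log\frac N\beta+\sum_{j=1}^L2^{-j}R(2^{-j})\Big).
\]
For $j<L$, the $j$th term of the sum is at most $2^p\int_{2^{-j}}^{2^{1-j}}R$, and $2^{-j}>\eps$. The last term is at most $2^p$ times the preceding one, or times $R(1)$ if $L=1$. This proves~\eqref{eq:exp}.
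\end{proof}

\begin{lemma}\label{lem:unb}
Theorem~\ref{thm:exp} holds for unbounded $f$.
\end{lemma}
\begin{proof}
Take $\calY=\mathbb R$ and $\eta=\beta\delta/8$, and let the coin always show tails. Let $\tau_I$ be a trapezoid like the others, where $I$ is now the least positive integer with $m_I=2^{-I}(2r_I+\omega_I)\le\eta$. By~\eqref{eq:rem} and the proof of Lemma~\ref{lem:law}, the law of $Y$ is within total variation distance $\eta$ of $G/m$.

Inequality~\eqref{eq:step} is unchanged, so $G\le e^{\eps/2}G'+2^{-I}G_I$. The last term has integral at most $\eta$. The algorithm is therefore $(\eps,(2+e^{1/2})\eta)$-DP, and $(2+e^{1/2})\eta\le\delta$. As in Lemma~\ref{lem:acc}, it fails with probability at most $\beta/4+2\eta\le\beta$. The cost analysis is the same, with $\log(1/\eta)=O(\log(1/(\beta\delta)))$.
\end{proof}

\subsection{Achieving Optimal Worst-Case Cost}\label{sec:worst}
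Let $J$ be the least integer with $2^{-J}\le\eps/(144\gamma)$. Redefine $\calY=[-4,32N+3]$, keep $q=\beta/2$, and put
\[
\delta_0=\frac{\eps q}{24\gamma|\calY|},\qquad\delta_j=4^{j-J}e^{-8\gamma2^{-j}}\quad(1\le j\le J).
\]
Call $y_j$ \emph{good} if $|y_j-g|\le2^{-j}$. By Hoeffding's inequality, the median of $k_j=O(1+\log(1/\delta_j))$ probes at scale $2^{-j}$ is good with probability at least $1-\delta_j$.

\begin{algorithm}[ht]
\caption{$\eps$-DP transformation with optimal worst-case cost}\label{alg:worst}
\begin{algorithmic}[1]
\State For $j=0,\dots,J$, let $y_j$ be the median of $k_j$ probes at scale $2^{-j}$.
\State Put $a_0=y_0$. For $j=1,\dots,J$, let $a_j$ be the point nearest to $y_j$ with $|a_j-a_{j-1}|\le3\cdot2^{-j}$.
\State With probability $q$ draw $a$ uniformly from $\calY$. Otherwise put $a=a_J$.
\State \Return $a+X$, where $X$ has the Laplace density $\Lambda(x)=\frac\gamma2e^{-\gamma|x|}$.
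\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
We use Algorithm~\ref{alg:worst}. Let $\zeta=|a_J-g|$, and condition on $y_0$ being good. As long as the medians are good, we have $a_j=y_j$. So $\zeta\le2^{-J}$ if all of them are good. If $y_j$ is the first bad one, then $\zeta\le2^{1-j}+3\sum_{l\ge j}2^{-l}=8\cdot2^{-j}$. Using $e^x-1\le xe^x$, we get
\[
\E[e^{\gamma\zeta}]-1\le2\gamma2^{-J}+\sum_{j=1}^J4^{j-J}\cdot8\gamma2^{-j}\le18\gamma2^{-J}\le\eps/8 .
\]
By Jensen's inequality, also $\E[e^{-\gamma\zeta}]\ge e^{-\eps/8}$. Hence, conditioned on $y_0$ being good, the density of $a_J+X$ is within a factor $e^{\eps/8}$ of $\Lambda(\cdot-g)$.

\emph{Privacy.} Let $\bar\Lambda$ be the density of $X$ plus a uniform point of $\calY$. We always have $a_J\in\calY$. Averaging over a subinterval of $\calY$ of length $1/\gamma$ that contains $a_J$ shows that $\Lambda(\cdot-a_J)\le3\gamma|\calY|\bar\Lambda$. So the event that $y_0$ is bad contributes at most $(\eps/8)q\bar\Lambda$ to the output density.

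Put $P_g=(1-q)\Lambda(\cdot-g)+q\bar\Lambda$. Since $1-\delta_0\ge e^{-\eps/8}$, the output density lies between $e^{-\eps/4}P_g$ and $e^{\eps/8}P_g$. For neighbors we have $P_g\le e^{\gamma|g-g'|}P_{g'}\le e^{\eps/12}P_{g'}$. The total privacy loss is less than $\eps/2$.

\emph{Accuracy.} If $y_0$ is good, then $\zeta\le4$. So the error exceeds $16$ with probability at most $q+\delta_0+e^{-12\gamma}\le\beta$.

\emph{Resource.} We have $k_0=O(\log N+\gamma+J)$, and $k_j=O(\gamma2^{-j}+J-j+1)$ for $j\ge1$. Polynomial growth gives
\[
\sum_{j\le J}(J-j+1)R(2^{-j})=O(R(2^{-J}))=O(R(\eps/\gamma)).
\]
This also covers the terms $\gamma2^{-j}R(2^{-j})$ with $2^j>\gamma$. The remaining such terms sum to $O(\gamma\int_{1/\gamma}^1R)$.

\emph{Unbounded $f$.} Take $q=0$ and $\delta_0=\beta\delta/4$. The output is then within total variation distance $\delta_0$ of its law conditioned on $y_0$ being good. That law is private by the first paragraph, so the algorithm is $(\eps,(1+e)\delta_0)$-DP, and $(1+e)\delta_0\le\delta$. The rest is unchanged.
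\end{proof}

\begin{remark}
Both pure guarantees extend to $\eps>1$ with the same condition on $\kappa$. Run the algorithm with parameter $1$, and join $g$ to $g'$ by $\lceil\eps\rceil$ equal steps through auxiliary families of probes. Each step loses a factor of at most $e^{1/2}$.
\end{remark}

\section{Lower Bounds for Black-Box Transformations}
Fix a black-box transformation $T$, and let $\bar Q$ be the supremum over instances of its expected number of calls. We may assume that $\bar Q$ is finite. For one execution, let $Q(\theta)$ be the number of calls at scales strictly below $\theta$. Put
\[
N_0=\phi(M)\ge10,\qquad s=\frac\Delta{\alpha M+\kappa},\qquad r=\frac{N_0}s .
\]

An \emph{oracle} $O$ assigns to each scale $\theta$ a random value $O(\theta)\in[0,N_0]$. It is \emph{valid for} $c\in[0,N_0]$ if $|O(\theta)-c|\le\theta/2$ with probability at least $2/3$, for every $\theta$. With $d$ denoting Hamming distance, define for $x\in\{0,1\}^n$
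\[
f_{x,c}(y)=\phi^{-1}\big((c-s\,d(x,y))_+\big),\qquad\calA_{x,O}(y,\theta)=\phi^{-1}\big((O(\theta)-s\,d(x,y))_+\big).
\]
The function $f_{x,c}$ has sensitivity at most $\Delta$. If $O$ is valid for $c$, then $\calA_{x,O}$ is a tunable approximation of $f_{x,c}$, by Fact~\ref{fact:phi}(ii).

Let $\Pr_O$ refer to running $T$ on a uniformly random $x$ with the black box $\calA_{x,O}$. We write $\Pr_c$ and $\E_c$ for the oracle that always answers $c$. Let $X$ be the output, clipped to $[0,M]$ and mapped by $\phi$. By Fact~\ref{fact:phi}(i),
\begin{equation}\label{eq:lbacc}
\Pr\nolimits_c[|X-c|\le2]\ge1-\beta .
\end{equation}

\subsection{Splicing Two Black Boxes}
For odd $k\le n$, put $\xi_k=2e^{k\eps}\bar Q\,\big(4(r+k)/n\big)^{k/2}$.

\begin{lemma}\label{lem:splice}
If $O$ and $O'$ are valid for the same $c$, then $\Pr_O[X\in E]\le e^{k\eps}\Pr_{O'}[X\in E]+\xi_k$ for every $E$.
\end{lemma}
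\begin{proof}
Choose $x$ uniformly, choose a uniformly random set $S$ of $k$ coordinates, and flip them to get $x'$. Since $k$ is odd, every $y$ is strictly closer to one of $x$ and $x'$. Let $\calA$ answer as $\calA_{x,O}$ on points closer to $x$, and as $\calA_{x',O'}$ on the others. Then $\calA$ is a tunable approximation of $\max(f_{x,c},f_{x',c})$, which has sensitivity at most $\Delta$. By group privacy, the output laws of $T^\calA(x)$ and $T^\calA(x')$ are within a factor $e^{k\eps}$.

Couple $T^\calA(x)$ with $T^{\calA_{x,O}}(x)$. They can diverge only at a call on a point $y$ that is closer to $x'$ and has $d(x',y)<r$, since otherwise the two boxes agree. Such a point differs from $x$ in at most $r+k$ coordinates, and these include more than half of $S$. For a fixed $y$, this has probability at most $2^k((r+k)/n)^{k/2}$ over $S$. The execution $T^{\calA_{x,O}}(x)$ is independent of $S$. So the two executions diverge with probability at most $\bar Q\,(4(r+k)/n)^{k/2}$.

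The same bound holds for $T^\calA(x')$ and $T^{\calA_{x',O'}}(x')$, because $x'$ is also uniform and independent of $S$. Combining the three comparisons proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mimic}
Let $c,c'\in[0,N_0]$ and $\theta\ge2|c-c'|$, where $\theta$ may exceed $1$. For every $E$,
\[
\E_{c'}\big[\one_{X\in E}\,3^{-Q(\theta)}\big]\le e^{k\eps}\Pr\nolimits_c[X\in E]+\xi_k .
\]
\end{lemma}
\begin{proof}
Let $O$ answer $c'$ at scales at least $\theta$. At finer scales, let it answer $c'$ with probability $1/3$ and $c$ otherwise. This oracle is valid for $c$. The left side is the probability, under $O$, that all answers equal $c'$ and that $X\in E$. Now apply Lemma~\ref{lem:splice}, with $O'$ the constant oracle $c$.
\end{proof}

\paragraph{Chains.}
Fix a power of two $\theta\le1$ and put $\ell=10/\theta$. For an offset $c_0\in[0,\theta/2)$, let $c_l=c_0+l\theta/2$ for $l\le\ell$. Put $\pi(c)=\Pr_c[X>2.5]$. By~\eqref{eq:lbacc}, we have $\pi(c_0)\le\beta$ and $\pi(c_\ell)\ge1-\beta\ge0.9$. Lemma~\ref{lem:mimic} gives $\pi(c_l)\le e^{k\eps}\pi(c_{l-1})+\xi_k+\Pr_{c_l}[Q(\theta)>0]$. Iterating, we obtain
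\begin{equation}\label{eq:chain}
\sum_{l=1}^\ell\Pr\nolimits_{c_l}[Q(\theta)>0]\ \ge\ 0.9\,e^{-\ell k\eps}-\beta-\ell\xi_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tune}]
Here $r=10\kappa/\Delta$, the left side of~\eqref{eq:chain} is zero, and $e^{\ell k\eps}\le\beta^{-1/2}$. Hence $\ell\xi_k\ge0.9\sqrt\beta-\beta\ge\sqrt\beta/2$. Substitute the definition of $\xi_k$ and use $e^{k\eps}\le\beta^{-1/2}$.
\end{proof}

\subsection{Optimality of the Two Transformations}
The next lemma lets us add up the requirements of different scales.

\begin{lemma}\label{lem:sum}
Let $R$ be doubling, let $t\in(0,1]$, and let $b\ge1$ be a constant. Suppose a distribution over executions satisfies $\E[Q(\theta)]\ge\lambda\theta$ for all powers of two $\theta\in[bt,1]$. Then its expected cost $K$ satisfies $\lambda\int_t^1R=O(K+\lambda R(1))$.
\end{lemma}
\begin{proof}
If $bt>1$, then $\int_t^1R=O(R(1))$. Otherwise let $j^*$ be the largest integer with $2^{-j^*}\ge bt$. Put $R_j=R(2^{-j})$ for $j\ge0$, and $R_{-1}=0$. By monotonicity of $R$, every execution costs at least $\sum_{j=0}^{j^*}(R_j-R_{j-1})Q(2^{-j})$. Summation by parts gives $K\ge\frac\lambda2\sum_{j=0}^{j^*}2^{-j}R_j$. This sum is at least $\int_{2^{-j^*}}^1R$. By doubling, the rest of the integral is $O(2^{-j^*}R_{j^*})$.
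\end{proof}

We will also use the following consequence of integrating over the offset $c_0$. If $v\ge0$ satisfies $\sum_{l=1}^\ell v(c_l)\ge V$ for every offset, then
\begin{equation}\label{eq:avg}
\frac16\int_0^6v(c)\,dc\ge\frac{\theta V}{12}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every call costs at least $R(1)$. So we are done unless $\bar Q$ is at most the sum of the two claimed bounds divided by $R(1)$, which is $O(\log(N/\beta)+(\gamma/\eps)^{p+1})$. We take $k=1$, and $n$ so large that
\[
\xi_1\le\frac{\eps\beta}{N\gamma}.
\]
It suffices to prove the bound for each term separately.

\emph{The term $R(1)\log(N/\beta)$, in expectation.} Apply Lemma~\ref{lem:mimic} with $c=0$, $\theta=2N_0$ and $E=[c'-2,c'+2]$, for $c'=5,10,\dots,5\lfloor N_0/5\rfloor$. By~\eqref{eq:lbacc} and Markov's inequality, each left side is at least $\frac123^{-4\bar Q}$. The sets $E$ are disjoint from each other and from $[0,2]$, so their probabilities under $\Pr_0$ sum to at most $\beta$. Hence
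\[
\lfloor N_0/5\rfloor\big(\tfrac123^{-4\bar Q}-\xi_1\big)\le e\beta .
\]
Since $\lfloor N_0/5\rfloor\ge N/10$, this gives $3^{4\bar Q}\ge N/(60\beta)$. As $N/\beta\ge120$, we get $\bar Q=\Omega(\log(N/\beta))$. This bound also holds in the worst case, and it absorbs the terms $\lambda R(1)$ from Lemma~\ref{lem:sum} below.

\emph{The term $\int_\eps^1R$, in expectation.} Let $\theta\ge10\eps$, so that $\ell\eps\le1$. The right side of~\eqref{eq:chain} is then at least $0.9/e-0.1-0.01\ge1/5$. Draw $c$ uniformly from $[0,6]$ and draw an execution from $\Pr_c$. By~\eqref{eq:avg}, this one distribution has $\E[Q(\theta)]\ge\theta/60$ for all powers of two $\theta\in[10\eps,1]$. Apply Lemma~\ref{lem:sum}.

\emph{The term $R(\eps/\gamma)$, in the worst case.} If $20\eps/\gamma>1$, this term is $O(R(1))$. Otherwise let $\theta$ be the least power of two that is at least $20\eps/\gamma$. The right side of~\eqref{eq:chain} is at least $0.9\sqrt\beta-1.05\beta>0$. So some execution makes a call at a scale below $\theta$, and this call costs $\Omega(R(\eps/\gamma))$.

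\emph{The term $\gamma\int_{1/\gamma}^1R$, in the worst case.} Put $\Psi=\one_{X>2.5}+\beta$ and $\hat\pi(c)=\E_c\Psi=\pi(c)+\beta$. Let $\E^*_c$ be expectation under $\Pr_c$ reweighted by $\Psi/\hat\pi(c)$. By Jensen's inequality, Lemma~\ref{lem:mimic} and $\xi_1\le\eps\beta$,
\[
\hat\pi(c_l)\,3^{-\E^*_{c_l}Q(\theta)}\le\E_{c_l}\big[\Psi\,3^{-Q(\theta)}\big]\le e^\eps\pi(c_{l-1})+\xi_1+\beta\le e^\eps\hat\pi(c_{l-1}).
\]
Take logarithms and sum over $l$. Since $\hat\pi(c_0)\le2\beta$ and $\hat\pi(c_\ell)\ge1$, we get
\[
\ln3\cdot\sum_{l=1}^\ell\E^*_{c_l}Q(\theta)\ge\gamma-\ln2-\ell\eps .
\]
If $40/\gamma\le\theta\le1$, then $\ell\eps\le\gamma/4$ and $\gamma\ge40$, so the sum is at least $\gamma/2$. Draw $c$ uniformly from $[0,6]$ and draw an execution from the reweighted law. By~\eqref{eq:avg}, we have $\E[Q(\theta)]\ge\gamma\theta/24$ for all powers of two $\theta\in[40/\gamma,1]$. Reweighting creates no new executions, so the expected cost under this distribution is at most the worst-case cost of $T$. Lemma~\ref{lem:sum} completes the proof.
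\end{proof}

\begin{remark}
If $T$ is only $(\eps,\delta)$-DP, then Lemma~\ref{lem:splice} for $k=1$ holds with $\xi_1+\delta$ in place of $\xi_1$. So Theorem~\ref{thm:lower} remains true whenever $\delta\le\eps\beta/(2N\gamma)$.
\end{remark}

\section{Private Sublinear-time and Streaming Algorithms}
Both transformations choose their calls in advance. In a stream, the calls can therefore run side by side in one pass, and in the sliding window model the same is true. We illustrate the savings on three applications from~\cite{BGMZ23}, using the sensitivity bounds given there. Each of the following algorithms succeeds with probability $2/3$, and the streams have length $\mathrm{poly}(n)$.
\begin{itemize}
\item The $L_2$ norm in a turnstile stream can be approximated within a factor $1\pm\alpha$ using $O(\alpha^{-2}\log n)$ bits~\cite{AMS99}. Here $\Delta\le2$.
\item The weight of a minimum spanning tree in a dynamic stream can be approximated within a factor $1\pm\alpha$ using $O(\alpha^{-1}n\log^3n)$ bits~\cite{AGM12}. Here $\Delta\le2w$ if an update changes a weight by at most $w=\mathrm{poly}(n)$.
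\item The number of connected components can be approximated within $\pm\rho n$, for $\rho\le1/2$, using $O(\rho^{-2}\log(1/\rho))$ queries~\cite{BKM14}. Here $\Delta\le2$ under edge privacy.
\end{itemize}

\begin{corollary}
For constants $\eps,c>0$, each of these problems has an $\eps$-DP algorithm that succeeds with probability $1-n^{-c}$ and has additional additive error $O(\Delta\log n)$. Either of the costs in the last two columns of Table~\ref{tab:apps} can be achieved.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:exp} and~\ref{thm:worst} with $\beta=n^{-c}$, raising $\kappa$ to $C\Delta\gamma/\eps$ if necessary. In each case $\log N=O(\log n)$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
Problem & \cite{BGMZ23} & Worst case & Expected\\\hline
$L_2$ norm & $\alpha^{-2}\log^4n$ & $\alpha^{-2}\log^3n$ & $\alpha^{-2}\log^2n$\\\hline
Spanning tree & $\alpha^{-1}n\log^5n$ & $\alpha^{-1}n\log^4n\log\log n$ & $\alpha^{-1}n\log^4n$\\\hline
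Components & $\rho^{-2}\log^3n\log\frac{\log n}\rho$ & $\rho^{-2}\log^2n\log\frac{\log n}\rho$ & $\rho^{-2}\log n\log\frac1\rho$\\\hline
\end{tabular}
\caption{Space or query bounds obtained by black-box transformations, up to constants. The last column equals the cost of amplifying the non-private algorithm. Methods tailored to one problem may improve on any of the columns.}
\label{tab:apps}
\end{table}

\section{Conclusion and Open Questions}
We have determined the expected cost of black-box privatization for every doubling cost function, and the worst-case cost for every cost function of polynomial growth. Privacy forces the use of precision $\eps/\gamma$, but so rarely that the expected cost depends only on the scales down to $\eps$.

Some questions remain. We do not determine the worst-case cost when $R$ grows more slowly than any power. Our lower bounds charge at least $R(1)$ for every call, so cheap runs that are coarser than the target might reduce the $\log N$ term. The bounds also concern black-box access only, and we do not know a natural streaming or query problem for which every private algorithm must pay this overhead. Finally, it would be interesting to find analogous bounds for vector-valued functions and for continual release.

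\end{document}
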